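\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fp{\mathfrak{p}}
\def\ft{\mathfrak{t}}
\def\fP{\mathfrak{P}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\pd}{pd}

\title[Non-abelian connectivity]{Non-abelian connectivity and convexity for isoparametric submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Terng's convexity theorem and Mare's connectivity theorem are the isoparametric counterparts of Atiyah's results on torus moment maps. We prove the counterpart of Kirwan's non-abelian theorem. Take any number of leaves of an isoparametric foliation of euclidean space, homogeneous or not, add their points, and project the sum onto the normal space of any leaf. Every nonempty preimage of this map is $(m-2)$-connected, where $m$ is the smallest multiplicity, and this bound is optimal for every foliation. The image is described by a convex polytope which depends on the foliation only through its Weyl group. We also answer Mare's question on Kirwan surjectivity: for real flag manifolds with $m\ge 2$, the rational Kirwan map is surjective at all levels if and only if all multiplicities are even.
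\end{abstract}
\maketitle

\section{Introduction}

For a Hamiltonian torus action on a compact connected symplectic manifold, the moment map has a convex polytope as its image and has connected preimages [A], [GS]. Kirwan [K1], [K2] extended this to compact connected groups: the preimages are still connected, and the image meets a Weyl chamber in a convex polytope.

The abelian theorem has a counterpart which involves neither a symplectic form nor a group action. Let $M$ be a compact connected isoparametric submanifold of positive dimension in a euclidean space $V$, lying in a sphere centred at the origin. Let $\fa$ be its normal space at a point $q$, let $W$ be its Weyl group, and let $m$ be the smallest of its multiplicities.

\begin{theorem}\label{old} {\rm (Terng [T2], Mare [M1])}
The orthogonal projection $\mu:M\to\fa$ has the convex hull of $Wq$ as its image. If $m\ge2$ and $a\in\mu(M)$, then $\|\mu-a\|^2$ is minimally degenerate and $\mu^{-1}(a)$ is connected.
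\end{theorem}

We show that the non-abelian theorem has such a counterpart too. The manifolds parallel to $M$, the focal ones included, are the leaves of a singular foliation $\F$ of $V$. Write $L_x$ for the leaf through $x$, $\nu_x$ for its normal space at $x$, and $P_x:V\to\nu_x$ for the orthogonal projection. For $c\in\fa$, the components of the intersections of the leaves with $\nu_c$ form an isoparametric foliation $\F_c$ of $\nu_c$, whose Weyl group is the stabilizer $W_c$. Given any $q_1,\dots,q_N,c\in\fa$, we consider
\begin{equation}\label{mu}
\begin{gathered}
\mu:X=L_{q_1}\times\dots\times L_{q_N}\longrightarrow\nu_c,\\
\mu(x_1,\dots,x_N)=P_c(x_1+\dots+x_N).
\end{gathered}
\end{equation}
For $N=1$ and $q_1=c=q$ this is the map of Theorem \ref{old}. For $c=0$ it is the addition map of Horn's problem, and its preimages are spaces of polygons. If the leaves are adjoint orbits, it is the moment map of the centralizer of $c$. Our main theorem makes no assumption on homogeneity or on the multiplicities.

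\begin{theorem}\label{main}
Let $\mu$ be given by {\rm(\ref{mu})}, let $a\in\nu_c$, and put $f=\|\mu-a\|^2$.

(i) The function $f$ is minimally degenerate (without the orientability condition if $m=1$). The index of every critical point is a sum of multiplicities, and every critical point of index $0$ is a global minimum.

(ii) If $\mu^{-1}(a)$ is nonempty, then it is $(m-2)$-connected; in particular it is path connected when $m\ge2$. If moreover $f$ is not constant and $d\ge m$ is its least positive index, then the pair $(X,\mu^{-1}(a))$ is $(d-1)$-connected and not $d$-connected.

(iii) The image $\mu(X)$ is a union of leaves of $\F_c$. The set $\mu(X)\cap\fa$ depends only on $W,q_1,\dots,q_N,c$, and it meets each closed chamber of $W_c$ in a convex polytope.
\end{theorem}

The indices are given by the explicit formula (\ref{index}) below. The number $m-2$ is optimal for every $M$, since some preimage is always a sphere $S^{m-1}$ (Lemma \ref{sharp}). Thus all nonempty preimages of all the maps (\ref{mu}) are connected if and only if $m\ge2$.

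Suppose now that the leaves are real flag manifolds, that is, orbits of the isotropy representation of a symmetric space $G/K$ of noncompact type. The group $J=K_a\cap K_c$ preserves $f$, and connectivity is the degree zero part of the surjectivity of the Kirwan map
$$\kappa:H^*_J(X,\Q)\to H^*_J(\mu^{-1}(a),\Q).$$
In the setting of Theorem \ref{old}, Mare [M1, Section 5] asked whether $\kappa$ is surjective for every $a$, and gave a sufficient condition. The answer is as follows.

\begin{theorem}\label{surj}
Assume that the leaves are real flag manifolds and that $m\ge2$. If all multiplicities are even, then $\kappa$ is surjective for all $N,q_1,\dots,q_N,c,a$. If some multiplicity is odd, then $\kappa$ fails to be surjective for $N=1$, $q_1=c=q$ and some $a$.
\end{theorem}

\noindent{\bf Remarks.}
(a) For adjoint orbits, the convexity and the connectivity in Theorem \ref{main} are due to Kirwan, and we use her convexity theorem in (iii). For real flag manifolds, the convexity is due to O'Shea and Sjamaar [OS]. For these, Kapovich, Leeb and Millson [KLM, Theorem 1.2] showed by means of euclidean buildings that the polytope for $c=0$ depends only on $W$. For inhomogeneous foliations, such as those found in [FKM], it is not even clear a priori that a sum of two leaves is a union of leaves. The closest result we know is the corresponding statement for convex hulls of leaves, see Mendes [Me].

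(b) The connectivity part of Theorem \ref{old} has been developed further for diagonals of real, complex and quaternionic matrices and for the related spaces of frames; see [NS], [CNS], [M2], [M3]. These papers concern Weyl groups of type $A$. For Kirwan surjectivity with coefficients in $\Z_2$ on real loci, see [BH].

(c) Like [K1] and [M1], we use the Morse theory of $f$. In the abelian case an index of $f$ is an index of a height function, so it is visibly a sum of multiplicities. In general it is a difference of two such sums, which could conceivably be $1$ even when $m\ge2$. We exclude this by transferring each critical point to a compact Lie algebra and counting eigenvalues in a minuscule representation. The transfer is proved in the same induction. It rests on a mod $2$ intersection argument, modelled on the use of Schubert cycles in Horn's problem (see [KLM] and the references there), for which tautness of the leaves is enough. The classification of isoparametric submanifolds is not used.

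(d) For $m=1$, point (ii) gives connectivity whenever $d\ge2$. We do not determine the number of components when $d=1$. Example 2 in Section \ref{five} shows that it can be any integer greater than $1$.

\section{Isoparametric foliations of euclidean space}

A submanifold is \emph{isoparametric} if its normal vectors extend to parallel normal fields and the shape operators of these fields have constant eigenvalues. We consider compact connected ones lying in a sphere about the origin. For the sake of induction we do not require them to be full, and we allow a point. The normal spaces of $M$, regarded as linear subspaces of $V$, are called \emph{sections}. We write $\tau_x=T_xL_x=\nu_x^\perp$ and $h_y=\langle\,\cdot\,,y\rangle$. A Morse--Bott function $g$ on a closed manifold $Z$ is called \emph{perfect} if $H_*(\{g\le s\},\Z_2)\to H_*(Z,\Z_2)$ is injective for every regular value $s$.

We use the following standard facts; see [T1] and [PT, Chapter 6] for (F1)--(F3), and [HPT] for (F4).

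\smallskip
(F1) A vector $x$ in a section $\Sigma$ extends to a parallel normal field $\hat x:M\to V$, whose image is $L_x$. The leaves are compact connected submanifolds and real algebraic sets. They partition $V$, and each lies in a sphere about $0$. They meet $\Sigma$ in the orbits of a finite reflection group $W$, which is the Weyl group of a reduced crystallographic root system $R\subset\Sigma^*$ (not necessarily spanning).

(F2) There is an orthogonal decomposition $V=\Sigma\oplus\bigoplus_{\alpha\in R/\pm}E_\alpha$. The \emph{multiplicities} $m_\alpha=\dim E_\alpha$ are $W$-invariant. Parallel transport between sections preserves leaves, root hyperplanes and multiplicities. For $x,y\in\Sigma$ we have $\tau_x=\bigoplus_{\alpha(x)\ne0}E_\alpha$. The shape operator of $L_x$ at $x$ in the direction $y$, which is the Hessian of $h_y|_{L_x}$, equals $-\alpha(y)/\alpha(x)$ on $E_\alpha$. If $\Sigma$ is the normal space of $M$ at $p$, then $d\hat x_p=\alpha(x)/\alpha(p)$ on $E_\alpha$.

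(F3) (Slice theorem.) The space $\nu_b$ is the union of the sections containing $b$. Each leaf meets $\nu_b$ in finitely many components, and these are the leaves of an isoparametric foliation $\F_b$ of $\nu_b$. Its sections are the sections of $\F$ through $b$. Its Weyl group is $W_b$ and its roots are $R_b=\{\alpha\in R:\alpha(b)=0\}$, with the same spaces $E_\alpha$.

(F4) (Tautness.) Every height function $h_y$ on every leaf is a perfect Morse--Bott function.

\smallskip
By (F2) and (F4), a generic height function on a leaf has one critical point of index $0$, and all others have index at least $m$. Hence the leaves of $\F$ and of $\F_b$ are $(m-1)$-connected. Also, if $z\in\Sigma$ is fixed by $W$, then $z$ lies in all sections, so $h_z$ is constant on each leaf.

We say that $x$ and $b$ \emph{commute} if they lie in a common section. By (F3), this is equivalent to $x\in\nu_b$, and also to $b\in\nu_x$. By (F2), the projections $P_x$ and $P_b$ then commute, and $\nu_x\cap\nu_b$ is the normal space of $\F_b$ at $x$.

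\begin{lemma}\label{sections}
(a) Three pairwise commuting vectors lie in a common section.

(b) For any two sections there is a linear isometry $\phi:\Sigma\to\Sigma'$ which fixes $\Sigma\cap\Sigma'$ pointwise and preserves leaves, root hyperplanes and multiplicities. It preserves the leaves of $\F_b$ for each $b\in\Sigma\cap\Sigma'$.
\end{lemma}

\begin{proof}
(a) If $a,b,c$ commute pairwise, then $a$ lies in the normal space of $\F_c$ at $b$. Apply (F3) to $\F_c$.

(b) Let $\psi:\Sigma\to\Sigma'$ be a parallel transport. The vector space $\Sigma\cap\Sigma'$ is the union of its finitely many subspaces $\{y:\psi(wy)=y\}$, $w\in W$, so it equals one of them. Put $\phi=\psi w$ for that $w$. If $\psi'$ is a parallel transport for $\F_b$, then $\phi^{-1}\psi'$ fixes $b$ and preserves every $W$-orbit. By the same finite union argument it belongs to $W$, hence to $W_b$.
\end{proof}

\begin{lemma}\label{pairing}
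Let $L,L'$ be leaves and define $g:L\times L'\to\R$ by $g(x,\xi)=\langle x,\xi\rangle$. Then $g$ is a perfect Morse--Bott function whose critical points are the commuting pairs. Each critical manifold submerses onto $L'$, and is simply connected if $m\ge2$. The index at a pair $(x,b)$ in a section $\Sigma$ is the sum of the $m_\alpha$ over the roots with $\alpha(b)>0$ and $\alpha(x)>0$.
\end{lemma}

\begin{proof}
Each of the two partial derivatives of $g$ vanishes exactly at the commuting pairs. Let $(x,b)$ be such a pair, and let $A_x$ be the shape operator of $L'$ at $b$ in the direction $x$. By (F2), its image is $\tau_x\cap\tau_b$, and it is invertible there. Write $v\in\tau_x$ as $v'+v''$ with $v'\in\tau_x\cap\tau_b$ and $v''\in\tau_x\cap\nu_b$. For $w\in\tau_b$, (F2) gives the quadratic form
\begin{equation}\label{hessg}
\begin{split}
\Hess g\,(v,w)&=\langle A_x^{-1}v',v'\rangle+2\langle v',w\rangle+\langle A_xw,w\rangle\\
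&=\langle A_x^{-1}(v'+A_xw),\,v'+A_xw\rangle .
\end{split}
\end{equation}
So the index is the number of negative eigenvalues of $A_x$, as claimed.

The kernel $\{v'=-A_xw\}$ of the Hessian projects onto $\tau_b$. By (F2) it is the image of the differential at $p$ of the map $(\hat x,\hat b):M\to L\times L'$, all of whose values are critical points. Thus the critical set contains a submanifold through $(x,b)$ whose dimension is the nullity of the Hessian. By the implicit function theorem, it is also locally contained in a submanifold of that dimension. Hence $g$ is Morse--Bott and each critical manifold submerses onto $L'$. The fibre over $\xi$ is a union of leaves of $\F_\xi$, so the homotopy sequence gives simple connectivity when $m\ge2$.

A regular value $s$ of $g$ is a regular value of every $h_\xi|_L$, $\xi\in L'$. Therefore $\{g\le s\}\to L'$ is a fibre bundle. By (F4), $H^*(L,\Z_2)$ surjects onto the cohomology of each fibre. By the Leray--Hirsch theorem, $H^*(L\times L',\Z_2)$ surjects onto $H^*(\{g\le s\},\Z_2)$.
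\end{proof}

\section{Minimally degenerate functions}

In this section and the next, homology and cohomology have coefficients in $\Z_2$. The \emph{index} of a possibly degenerate critical point is the number of negative eigenvalues of the Hessian. We recall a notion from [K1, Chapter 10].

\medskip
\noindent{\bf Definition.} {\it A smooth function $f$ on a closed manifold $X$ is {\rm minimally degenerate} if its critical set is a finite disjoint union of closed sets $C$, on each of which $f$ is constant, and each $C$ lies in a submanifold $Y$, called a {\rm minimizing manifold}, such that:
\begin{itemize}
\item[(a)] $f|_Y$ attains its minimum exactly on $C$;
\item[(b)] for $x\in C$, the space $T_xY$ is a maximal subspace on which $\Hess_xf$ is positive semidefinite;
\item[(c)] the normal bundle of $Y$ is orientable.
\end{itemize}}

We need two Morse theoretic lemmas.

\begin{lemma}\label{cells}
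Let $X$ be a closed submanifold of a euclidean space which is a real algebraic set. Let $f\ge0$ be a polynomial function on $X$ with $F=f^{-1}(0)\neq\emptyset$. If all critical points outside $F$ have index at least $d$, then the pair $(\{f<t\},F)$ is $(d-1)$-connected for every $t>0$.
\end{lemma}

\begin{proof}
There are finitely many critical values, and for small $\epsilon>0$ the inclusion $F\subset\{f\le\epsilon\}$ is a homotopy equivalence [D]. Let $s>\epsilon$ be a regular value. A $C^2$-small perturbation supported in $\{\epsilon<f<s\}$ makes $f$ a Morse function there. The new critical points are close to old ones, so their indices are at least $d$. Hence $(\{f\le s\},F)$ is $(d-1)$-connected. Now let $s$ increase to $t$.
\end{proof}

Let $\omega_e$ denote the generator of $H^e(\R^e,\R^e\setminus\{0\})$.

\begin{lemma}\label{thom}
Let $g$ be a perfect Morse--Bott function on a closed manifold $Z$, and let $z$ be a critical point with index $e$ and value $t$. There are a class $\theta\in H^e(Z,\{g<t\})$, an open neighbourhood $\N$ of $z$, and a smooth map
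$$\pi:(\N,\N\cap\{g<t\})\to(\R^e,\R^e\setminus\{0\}),\qquad \pi(z)=0,$$
such that $\theta$ restricts to $\pi^*\omega_e$ and $\Hess_zg\ge0$ on $\ker d\pi_z$.
\end{lemma}

\begin{proof}
Choose coordinates $(u,v,w)$ on a product of balls $\N$ centred at $z$, with $g=t-\|u\|^2+\|v\|^2$. The map $\pi=u$ is a homotopy equivalence on both members of the pair. By Morse--Bott theory, the disc $\{v=0,w=0\}$ defines a nonzero class in $H_e(\{g\le t+\epsilon\},\{g<t\})$. By perfection, this group is $H_e(\{g\le t+\epsilon\})/H_e(\{g<t\})$, and it injects into $H_e(Z,\{g<t\})$. Take for $\theta$ any class with value $1$ on the disc.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{four}

By Lemma \ref{sections}(b) we may replace $\fa$ by a section containing $a$ and $c$, without changing $X$ or $\mu$. So we assume that $a\in\fa$.

We begin with the critical points of $f$. For $x\in X$ put $b=\mu(x)-a\in\nu_c$. Since $df_x(v)=2\sum_i\langle b,v_i\rangle$, the point $x$ is critical if and only if all $x_i$ lie in $\nu_b$. In that case $a=P_c(\sum x_i)-b$ lies in $\nu_b$ as well, because $P_b$ and $P_c$ commute. By Lemma \ref{sections}, we can identify $\fa$ with a section containing $a,b,c$ by an isometry which preserves leaves and fixes $a$ and $c$. After this identification $b\in\fa$. Choose $y_i\in\fa$ in the $\F_b$-leaf of $x_i$, so that $y_i\in Wq_i$. We call $(b;y_1,\dots,y_N)$ a \emph{type} of $x$. Writing $L^b_y$ for the $\F_b$-leaf through $y$, we have
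\begin{equation}\label{type}
a+b\in P_c\big(L^b_{y_1}+\dots+L^b_{y_N}\big).
\end{equation}
Conversely, if $b\in\fa$ and $y_i\in Wq_i$ satisfy (\ref{type}), then there is a critical point of this type. Note that the right hand side of (\ref{type}) is the image of a map of the form (\ref{mu}) for the foliation $\F_b$.

If $z\in\fa$ is fixed by $W_b$, then $h_z$ is constant on the leaves of $\F_b$, so (\ref{type}) gives $\langle b,z\rangle=\langle\sum y_i-a,z\rangle$. Thus $b$ is the projection of $\sum y_i-a$ onto the fixed space of $W_b$. In particular, there are only finitely many types.

Fix a critical point $x$, and let $B\subset L_b$ be the $\F_c$-leaf through $b$. Consider the functions
$$g_0=-h_a\ \text{ on } B,\qquad g_i=\langle\,\cdot\,,\cdot\,\rangle\ \text{ on } L_{q_i}\times L_b\quad(1\le i\le N).$$
They are perfect Morse--Bott functions, by (F4) and Lemma \ref{pairing}. For $(x',\xi)\in X\times B$ put $\pr_0(x',\xi)=\xi$ and $\pr_i(x',\xi)=(x_i',\xi)$. Then $\pr_i(x,b)$ is a critical point of $g_i$; denote its value by $t_i$ and its index by $e_i$. For $\xi\in B$ we have $\xi\in\nu_c$ and $\|\xi\|^2=\|b\|^2=f(x)$. This gives the identity on which the proof rests:
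\begin{equation}\label{key}
2\sum_{i=0}^N\big(g_i(\pr_i(x',\xi))-t_i\big)=f(x')-f(x)-\|\mu(x')-a-\xi\|^2 .
\end{equation}
Indeed, both sides equal $2\langle\mu(x')-a,\xi\rangle-2\|b\|^2$. The Hessian of this function at $(x,b)$ is the quadratic form
\begin{equation}\label{Q}
\begin{split}
Q(v,w)&=2\sum_{i=0}^N\Hess g_i\,(d\pr_i(v,w))\\
&=\Hess f\,(v)-2\|d\mu(v)-w\|^2 .
\end{split}
\end{equation}

\begin{lemma}\label{indexlemma}
We have $\ind_xf=e_0+\dots+e_N-\dim B$. If $x$ has type $(b;y_1,\dots,y_N)$, then
\begin{equation}\label{index}
\ind_xf=\sum_O m_Ok_O,
\end{equation}
where $O$ runs over the $W_b$-orbits in $\{\alpha\in R:\alpha(b)>0\}$, the number $m_O$ is the common multiplicity of the roots in $O$, and
$$k_O=\sum_{i=1}^N\#\{\alpha\in O:\alpha(y_i)>0\}-\#\{\alpha\in O:\alpha(c)=0,\ \alpha(a)\ge0\}.$$
The negative eigenspaces of $\Hess_xf$ are contained in $(\tau_b)^N$.
\end{lemma}

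\begin{proof}
Write $T_xX=U'\oplus U''$, where $U'=\bigoplus_i(\tau_{x_i}\cap\tau_b)$ and $U''=\bigoplus_i(\tau_{x_i}\cap\nu_b)$. Then $d\mu(U')\subset\tau_b\cap\nu_c=T_bB$ and $d\mu(U'')\subset\nu_b$. Setting $w=0$ in (\ref{Q}) and using (\ref{hessg}), we see that $\Hess f$ is the direct sum of a form on $U'$ and a positive semidefinite form on $U''$. This proves the last assertion.

Now compute the index of $Q$ on $U'\oplus T_bB$ in two ways. In the coordinates $(v,w-d\mu(v))$, the second line of (\ref{Q}) shows that it is $\ind_xf+\dim B$. In the coordinates $((v_i+A_{x_i}w)_i,w)$, the first line together with (\ref{hessg}) shows that it is $e_0+\dots+e_N$.

Let $i\ge1$. Apply Lemma \ref{pairing} in a section containing $b$ and $x_i$, and carry that section to $\fa$ by Lemma \ref{sections}(b). This takes $x_i$ into $W_by_i$, so $e_i$ is the sum of the $m_\alpha$ with $\alpha(b)>0$ and $\alpha(y_i)>0$. By (F2), $\dim B-e_0$ is the sum of the $m_\alpha$ with $\alpha(b)>0$, $\alpha(c)=0$ and $\alpha(a)\ge0$. This gives (\ref{index}).
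\end{proof}

\begin{proposition}\label{essential}
If $x$ is a critical point of index $k$, then
$$H^k(X,\{f<f(x)\})\ne0.$$
In particular, if $k=0$, then $x$ is a global minimum.
\end{proposition}

\begin{proof}
Apply Lemma \ref{thom} to $g_i$ at $\pr_i(x,b)$ to obtain $\theta_i$ and $\pi_i$, for $0\le i\le N$. Let $\Omega\subset X\times B$ be the union of the open sets $\{g_i\circ\pr_i<t_i\}$, and put $e=\sum e_i=k+\dim B$. Consider the cup product
$$\theta=\pr_0^*\theta_0\cup\dots\cup\pr_N^*\theta_N\in H^e(X\times B,\Omega).$$
Choose a small open $k$-disc $D\subset X$ through $x$ such that $\Hess f$ is negative definite on $T_xD$ and $f<f(x)$ on $D\setminus\{x\}$. By (\ref{key}),
$$\{f<f(x)\}\times B\subset\Omega,\qquad (D\times B)\setminus\Omega=\{(x,b)\}.$$

Let $\pi=(\pi_i\circ\pr_i)_{0\le i\le N}$, a map from a neighbourhood $\N$ of $(x,b)$ in $D\times B$ to $\R^e$. By the first line of (\ref{Q}), $Q\ge0$ on the kernel of $d\pi$ at $(x,b)$. By the second line, $Q$ is negative definite on $T_xD\oplus T_bB$. So the kernel is zero, and $\pi$ is a local diffeomorphism at $(x,b)$. The restriction of $\theta$ to $(\N,\N\setminus\{(x,b)\})$ is $\pi^*(\omega_{e_0}\times\dots\times\omega_{e_N})=\pi^*\omega_e$, and is therefore nonzero.

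Since $B$ is a closed manifold, $\theta$ takes the value $1$ on the fundamental class of $(D,D\setminus\{x\})\times B$. Restrict $\theta$ to $(X,\{f<f(x)\})\times B$ and take its slant product with $[B]$. The result is a class in $H^k(X,\{f<f(x)\})$ with value $1$ on $(D,D\setminus\{x\})$. If $k=0$, then $\{f<f(x)\}$ must be empty, because $X$ is connected.
\end{proof}

\begin{proposition}\label{minimal}
Each connected component $C$ of the critical set of $f$ lies in a submanifold $Y$ satisfying conditions (a) and (b) of the definition of minimal degeneracy. If $m\ge2$, then (c) holds too.
\end{proposition}

\begin{proof}
The critical set is compact and semialgebraic, so it has finitely many components. There are finitely many types, so by (F3) the set $\mu(C)-a$ meets only finitely many leaves of $\F_c$. Being connected, it lies in a single one, say $B$. Put
$$\tilde C=\{(x,\mu(x)-a):x\in C\}\subset X\times B.$$
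Then $\pr_i(\tilde C)$ lies in one critical manifold $\Gamma_i$ of $g_i$. Thus $f$, $t_i$ and $e_i$ are constant along $C$.

Exponentiate a small open disc bundle in the positive eigenbundle of $\Hess g_i$ along $\Gamma_i$. This gives a submanifold $Y_i$ of codimension $e_i$ on which $g_i\ge t_i$, with equality only on $\Gamma_i$. By Lemma \ref{pairing}, we may assume that $Y_i\to L_b$ is a submersion for $i\ge1$. Hence the conditions which define
$$\tilde Y=\{(x',\xi)\in X\times Y_0:(x_i',\xi)\in Y_i\ \text{for }1\le i\le N\}$$
are transversal. So $\tilde Y$ is a manifold containing $\tilde C$. By Lemma \ref{indexlemma}, its dimension is $\dim X-\ind_xf$ for $x\in C$.

The left hand side of (\ref{key}) is nonnegative on $\tilde Y$ and zero on $\tilde C$, so $Q\ge0$ on $T\tilde Y$ along $\tilde C$. Since $Q(0,w)=-2\|w\|^2$, the projection $\tilde Y\to X$ is an immersion along $\tilde C$. It is injective on the compact set $\tilde C$, so it embeds an open neighbourhood of $\tilde C$. Let $Y$ be the image, chosen so small that it meets no other component of the critical set.

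By (\ref{key}), $f\ge f(C)$ on $Y$. Equality at the image of $(x',\xi)$ forces $\xi=\mu(x')-a$ and $(x_i',\xi)\in\Gamma_i$ for all $i\ge1$. Then $x'$ is critical, and hence lies in $C$. This proves (a). Condition (b) follows because the codimension of $Y$ equals the index.

If $m\ge2$, then $X$, $B$ and all $Y_i$ are simply connected. So $X\times B$ and the normal bundles of the $Y_i$ are orientable. Therefore $\tilde Y$ is orientable, and so is the normal bundle of $Y$ in $X$.
\end{proof}

It remains to show that there is no cancellation in (\ref{index}). For this we compare different foliations. A \emph{model} of $(\fa,W)$ is an isoparametric foliation together with an isometric identification of $\fa$ with a section, under which $W$ becomes the Weyl group. Vectors $q_1,\dots,q_N,c,a\in\fa$ determine $X$, $\mu$ and $f$ in every model. Any reduced crystallographic root system $R$ with Weyl group $W$ gives an \emph{adjoint model}, formed by the adjoint orbits in a compact Lie algebra with Cartan subalgebra $\fa$ and roots $R$. In this model $\nu_b$ is the centralizer of $b$. The integers $k_O$ of a type depend neither on the model nor on the lengths of the roots.

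\begin{proposition}\label{transfer}
Let $q_1,\dots,q_N,c,a\in\fa$.

(a) In every model and at every critical point of $f$, all $k_O$ are nonnegative.

(b) If $a\in\mu(X)$ in one model, then $a\in\mu(X)$ in every model.
\end{proposition}

\begin{proof}
We use induction on $|W|$. By (\ref{type}), statement (b) for the groups $W_b\ne W$ has the following consequence.

\smallskip
\noindent$(*)$ {\it If $W_b\ne W$ and one model has a critical point of type $(b;y_1,\dots,y_N)$, then so does every model.}
\smallskip

(a) If $W_b=W$, there are no orbits $O$. Otherwise fix $O$. Replacing $R$ by its dual if necessary, we may assume that the roots in $O$ have minimal length in their irreducible component. Then $\alpha(\beta^\vee)\in\{0,\pm1\}$ for all $\alpha\in O$ and $\beta\in R_b$.

Pass to the adjoint model of $R$, and let $\fl$ be the centralizer of $b$, whose root system is $R_b$. We have just seen that $O$ is a Weyl group orbit of minuscule weights of $\fl$. So $\fl$ has a unitary representation whose weights are exactly the elements of $O$, each with multiplicity one. We write it as $z\mapsto\sqrt{-1}\,\rho(z)$ with $\rho(z)$ Hermitian.

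By $(*)$, there are $x_i\in\fl$, conjugate in $\fl$ to $y_i$, with $P_c(\sum x_i)=a+b$. This means that
$$x_1+\dots+x_N=a+b+[c,z]\quad\text{for some } z\in\fl.$$
Let $E$ be the sum of the weight spaces with $\alpha(c)=0$ and $\alpha(a)\ge0$. Since $\rho(c)$ vanishes on $E$, we have $\langle\rho([c,z])v,v\rangle=0$ for $v\in E$. Hence
$$\sum_i\langle\rho(x_i)v,v\rangle=\langle\rho(a+b)v,v\rangle>0\qquad(0\ne v\in E).$$
So no nonzero vector of $E$ is orthogonal to the positive eigenspaces of all the $\rho(x_i)$. The eigenvalues of $\rho(x_i)$ are the numbers $\alpha(y_i)$, $\alpha\in O$. Therefore
$$\dim E\le\sum_i\#\{\alpha\in O:\alpha(y_i)>0\},$$
which says that $k_O\ge0$.

(b) Suppose that $a\notin\mu(X)$ in some model. We show that the same holds in any other. Take a minimum point of $f$, of type $(b;y_1,\dots,y_N)$; then $b\ne0$.

If $W_b=W$, then in every model $\langle\mu-a,b\rangle$ is the constant $\langle\sum q_i-a,b\rangle$. The first model shows that this constant is $\|b\|^2\ne0$, and we are done. This also covers the case $|W|=1$.

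If $W_b\ne W$, note that the minimum point has index $0$. By (a) and (\ref{index}), all $k_O$ vanish. By $(*)$, any other model has a critical point of the same type, and by (\ref{index}) its index is again $0$. By Proposition \ref{essential} it is a global minimum. So $f\ge\|b\|^2>0$ in that model as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Point (i) follows from Propositions \ref{essential}, \ref{minimal} and \ref{transfer}(a), together with (\ref{index}).

(ii) Put $F=\mu^{-1}(a)$. The manifold $X$ is $(m-1)$-connected, so we may assume that $F\ne X$. By (i), every critical point outside $F$ has index at least $d\ge m$. By Lemma \ref{cells}, the pair $(X,F)$ is $(d-1)$-connected. Its homotopy sequence shows that $F$ is $(m-2)$-connected.

Now take a critical point of index $d$, with value $t$. Lemma \ref{cells} gives $H^{d-1}(\{f<t\},F)=0$. So $H^d(X,\{f<t\})$ injects into $H^d(X,F)$. The first group is nonzero by Proposition \ref{essential}. Hence $(X,F)$ is not $d$-connected.

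(iii) Let $a'\in\nu_c$ lie in the $\F_c$-leaf of $a\in\fa$. Choose a section $\Sigma$ containing $a'$ and $c$. Composing the map of Lemma \ref{sections}(b) with an element of $W_c$, we obtain a leaf preserving isometry $\fa\to\Sigma$ which fixes $c$ and takes $a$ to $a'$. It defines a second model with the same $X$ and $\mu$. By Proposition \ref{transfer}(b), $a'\in\mu(X)$ if and only if $a\in\mu(X)$. Thus $\mu(X)$ is a union of leaves of $\F_c$.

By the same proposition, $\mu(X)\cap\fa$ may be computed in an adjoint model. There $\mu$ is the moment map for the action of the centralizer of $c$, a compact connected group with Weyl group $W_c$, on a product of adjoint orbits. By [K2], its image meets each closed chamber in a convex polytope.
\end{proof}

The next lemma shows that the bound in (ii) cannot be improved.

\begin{lemma}\label{sharp}
Let $N=1$ and $q_1=c=q$. Let $\alpha$ be a simple root for the chamber containing $q$, and put $a=(q+s_\alpha q)/2$. Then $\mu^{-1}(a)$ is a sphere of dimension $m_\alpha-1$ in $a+E_\alpha$. It is the equator of a round sphere in $M$ with poles $q$ and $s_\alpha q$.
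\end{lemma}

\begin{proof}
Choose $z$ in the closed chamber of $q$ with $W_z=\{1,s_\alpha\}$. The critical manifolds of $h_z|_M$ are the $L^z_{wq}$, $w\in W$. So its maximum $\langle q,z\rangle=\langle a,z\rangle$ is attained exactly on $L^z_q$, and therefore $\mu^{-1}(a)\subset L^z_q$. By (F3), $L^z_q$ is the round sphere in $a+\R(q-a)+E_\alpha$ with centre $a$ which passes through $q$. The claim follows.
\end{proof}

Every root is conjugate to a simple one, so every multiplicity occurs in this lemma.

\section{Kirwan surjectivity and examples}\label{five}

In this section cohomology has rational coefficients. Let $\fg=\fk\oplus\fp$ be a Cartan decomposition of a real semisimple Lie algebra, and let $K$ be a compact connected group with Lie algebra $\fk$, acting on $V=\fp$ by the adjoint action. Its orbits form an isoparametric foliation whose sections are the maximal abelian subspaces [PT, Example 6.5.6]. The space $\nu_b$ is the centralizer of $b$ in $\fp$, and the leaves of $\F_b$ are the orbits of the identity component of $K_b$. We assume that $m\ge2$. Then all leaves are simply connected, so $K_b$ is connected. Repeating this argument in $\nu_b$, we see that the common stabilizer of any elements of $\fa$ is connected. In particular this holds for $J=K_a\cap K_c$, where we may assume that $a\in\fa$. For regular $c$ we have $J=K_0:=Z_K(\fa)$, the group considered in [M1].

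Suppose that all multiplicities are even. Then every leaf has a Morse function with even indices. So $M=K/K_0$ has positive Euler characteristic, and $K_0$ contains a maximal torus $T$ of $K$. This torus fixes no nonzero vector in $\fk/\fk_0\cong\fa^\perp$. Thus
\begin{equation}\label{even}
T\ \text{is a maximal torus of }K\quad\text{and}\quad\fp^T=\fa .
\end{equation}
Conversely, (\ref{even}) implies that all multiplicities are even.

For the induction below we allow $\fg$ to be reductive. For $b\in\fa$ and a subtorus $S\subset T$, the centralizers $\fg^b$, $\fg^S$ and $\fg^{b,S}$ inherit (\ref{even}), with the same $T$ and $\fa$. Let $r(\fg)$ be the dimension of the span of the restricted roots of $\fg$. We claim that
\begin{equation}\label{rank}
r(\fg^S)\le\dim T/S .
\end{equation}
Indeed, let $\ft'$ and $\fa'$ be the intersections of $\ft$ and $\fa$ with $[\fg^S,\fg^S]$. Then $\dim\fa'=r(\fg^S)$ and $\dim\ft'\le\dim T/S$. By (\ref{even}), the centralizer of $\ft$ in $\fg$ is $\ft\oplus\fa$. So $\ft'\oplus\fa'$ is a Cartan subalgebra of $[\fg^S,\fg^S]$, and $\ft'$ contains a regular element. The Cartan involution fixes this element, and hence permutes the corresponding simple roots. Its trace $\dim\ft'-\dim\fa'$ on the Cartan subalgebra is therefore nonnegative, which proves (\ref{rank}).

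Put $\Lambda=H^*(BT)$, and write $\pd$ for projective dimension. We recall three standard facts for a compact connected group $K'$ with maximal torus $T$ and a $K'$-space $Z$. The ring $\Lambda$ is free over $H^*(BK')$. We have $H_T^*(Z)=\Lambda\otimes_{H^*(BK')}H^*_{K'}(Z)$. Finally, $H^*_{K'}(Z)$ is a subring of $H_T^*(Z)$ and a direct summand of it as an $H^*(BK')$-module.

\begin{proposition}\label{evenprop}
Under assumption {\rm(\ref{even})}, the map $\kappa$ is surjective and $\pd_\Lambda H_T^*(\mu^{-1}(a))\le r(\fg)$, for all $q_1,\dots,q_N,c,a\in\fa$.
\end{proposition}

\begin{proof}
We use induction on $r=r(\fg)$. We may assume that $F=\mu^{-1}(a)$ is nonempty. If $r=0$, then $X$ is a point and there is nothing to prove.

At a critical point, $b$ commutes with $a$ and $c$, so it can be moved into $\fa$ by an element of $J$. Hence the critical set of $f$ is the union, over the finitely many types, of the sets
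$$C=J\cdot F'\cong J\times_{J_b}F',\qquad F'=\Big\{x\in\prod_iK_by_i:\mu(x)=a+b\Big\}.$$
Any two of these sets are equal or disjoint. They are connected, by Theorem \ref{main}(ii) for $\F_b$. So they are the components of the critical set. The construction in Proposition \ref{minimal} can be carried out $J$-invariantly.

Let $X_-\subset X_+$ be the sublevel sets just below and just above a positive critical value. By [K1, Chapter 10] (compare [M1, Section 5]), $H_J^*(X_+,X_-)$ is the direct sum of the modules $H_J^{*-\ind C}(C)$ over the components $C$ at that level. Moreover, restriction to $C$ is multiplication by the equivariant Euler class $\varepsilon$ of the negative eigenbundle of $\Hess f$.

We show that $\varepsilon$ is not a zero divisor in $H_J^*(C)=H^*_{J_b}(F')$. It suffices to do so in the larger ring $H_T^*(F')$. We have $W_b\ne W$, since otherwise $\langle\mu-a,b\rangle$ would be a nonzero constant and $F$ would be empty. So $r(\fg^b)<r$.

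Suppose that the annihilator $I$ of $\varepsilon$ in the finitely generated $\Lambda$-module $H_T^*(F')$ is nonzero. Let $\fP\subset\Lambda$ be an associated prime of $I$. Let $S\subset T$ be the common kernel of the characters whose classes in $H^2(BT)$ lie in $\fP$. It is a torus, and $\dim T/S\le\operatorname{ht}\fP$. If a point is not fixed by $S$, then some character is trivial on its stabilizer and has its class outside $\fP$. So the localization theorem [AP, Chapter 3] gives
\begin{equation}\label{loc}
H_T^*(F')_\fP\cong H_T^*((F')^S)_\fP .
\end{equation}
This module has depth zero. By the Auslander--Buchsbaum formula, its projective dimension is $\operatorname{ht}\fP$.

On the other hand, $(K_by_i)^S$ is a union of orbits of $Z_{K_b}(S)$ in $\fp^{b,S}$. There are finitely many of them, since each meets $\fa$. So $(F')^S$ is a finite disjoint union of preimages of maps (\ref{mu}) for $\fg^{b,S}$. By (\ref{rank}) and the induction hypothesis,
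$$r(\fg^S)\le\dim T/S\le\operatorname{ht}\fP\le r(\fg^{b,S}).$$
Thus all restricted roots of $\fg^S$ vanish on $b$, which means that $S$ fixes no nonzero vector of $\tau_b$. By Lemma \ref{indexlemma}, it fixes no nonzero vector of the negative eigenbundle over $(F')^S$. By the criterion of Atiyah and Bott [AB, Proposition 13.4], $\varepsilon$ is then not a zero divisor in $H_T^*((F')^S)$. Now (\ref{loc}) gives $I_\fP=0$, a contradiction.

Consequently all the sequences
$$0\to\bigoplus_CH_J^{*-\ind C}(C)\to H_J^*(X_+)\to H_J^*(X_-)\to0$$
are exact. Since $F\subset\{f\le\epsilon\}$ is a homotopy equivalence for small $\epsilon>0$, the map $\kappa$ is surjective. Its kernel has a finite filtration whose quotients are the modules $H_J^*(C)$, up to shifts of degree.

By induction, $H_T^*(F')$ has projective dimension at most $r-1$ over $\Lambda$, and hence over $H^*(BJ)$. The same bound over $H^*(BJ)$ holds for its direct summand $H^*_{J_b}(F')=H_J^*(C)$, and so for $\ker\kappa$. The module $H_J^*(X)$ is free over $H^*(BJ)$, because $X$ has no odd cohomology. Therefore $H_J^*(F)$ has projective dimension at most $r$. Tensoring with $\Lambda$ completes the induction.
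\end{proof}

\begin{proof}[Proof of Theorem \ref{surj}]
The even case is Proposition \ref{evenprop}. Otherwise choose $\alpha$ and $a$ as in Lemma \ref{sharp}, with $m_\alpha$ odd. The sphere $F=\mu^{-1}(a)$ bounds a $K_0$-invariant hemisphere in $M$. So the image of $\kappa$ lies in the image of $H^*(BK_0)\to H^*_{K_0}(F)$. But $F$ is the sphere of the odd-dimensional representation $E_\alpha$ of the connected group $K_0$, whose rational Euler class is zero. By the Gysin sequence, $H^{m_\alpha-1}(BK_0)\to H_{K_0}^{m_\alpha-1}(F)$ has cokernel $\Q$.
\end{proof}

For instance, $\kappa$ is always surjective for $E_6/F_4$. The criterion of [M1] does not apply there, since no nontrivial torus in $K_0=Spin(8)$ acts trivially on a root space. Surjectivity fails for the rank one space in [M1, Example 2], whose multiplicity is $3$.

We close with three illustrations of Theorem \ref{main}, all with $N=2$ and $c=0$.

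\medskip
{\bf Example 1.} Let $M$ be any isoparametric hypersurface of a sphere with four principal curvatures, for instance an inhomogeneous one from [FKM]. Then $W$ is dihedral of order $8$, and in suitable orthonormal coordinates a chamber is $\{s_1\ge s_2\ge0\}$. The real $2\times3$ matrices, foliated by their singular values, are another model. Let $s,s',s''$ lie in the chamber. If two such matrices with singular values $s$ and $s'$ can have a sum with singular values $s''$, then $L_{s''}\subset L_s+L_{s'}$. Otherwise $L_{s''}$ is disjoint from $L_s+L_{s'}$. In the first case, the decompositions of any given point of $L_{s''}$ form an $(m-2)$-connected space.

\medskip
{\bf Example 2.} Let $U(n)$ act on the complex symmetric $n\times n$ matrices by $x\mapsto uxu^t$. All multiplicities equal $1$. Take $q_1=q_2=a=I_n$, whose leaf consists of the symmetric unitary matrices. If $x_1+x_2=I_n$, then all eigenvalues of $x_1$ are $(1\pm\sqrt{-3})/2$. So the solutions are given by $x_1=(I_n+\sqrt{-3}\,\sigma)/2$, where $\sigma$ is any real symmetric involution. Hence $\mu^{-1}(a)$ is the disjoint union of the Grassmannians ${\rm Gr}_j(\R^n)$, $0\le j\le n$, and has $n+1$ components.

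\medskip
{\bf Example 3.} The condition $m\ge2$ cannot be replaced by the simple connectivity of $X$. Foliate the complex $3\times3$ matrices by their singular values; the multiplicities are $2$ and $1$. Take $q_1=q_2={\rm diag}(1,1,0)$ and $a=I_3$. By (F2), a generic height function on $L_{q_1}$ has no critical point of index $1$, so $X$ is simply connected. Let $x_1+x_2=I_3$. If $x_1v=0$, then $x_2v=v$, and $x_2^*v=v$ because $x_2$ has operator norm $1$. The same holds with $x_1$ and $x_2$ exchanged. It follows that $x_1$ is normal, with eigenvalues $0$, $1$ and one of $(1\pm\sqrt{-3})/2$. Both signs occur, so $\mu^{-1}(a)$ has two components.

\end{document}
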